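\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}

\title{Nonlinear stability of Neumann-Rosochatius $(m,n)$ strings\\
in $AdS_3\times S^3$ with mixed flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotating and pulsating $(m,n)$ strings in $R_t\times S^3\subset AdS_3\times S^3\times T^4$ with mixed three-form flux are solutions of a deformed Neumann-Rosochatius (NR) system. We determine which of them are stable under the full nonlinear equations of motion, for every effective flux $|Q|<1$. A closed NR string is orbitally stable if and only if its monodromy matrix differs from $\pm1$ at all non-real values of the spectral parameter. For rigidly rotating strings we reduce this condition to a counting formula. At $Q=0$ it shows that the folded two-spin string is stable exactly when $J_2\le J_1$. For pulsating and constant radii strings we reduce it to the reality of the roots of finitely many explicit quartics. Apart from the static great circle, a pulsating string with a single winding number $k$ is stable exactly when $(k^2-1)E^2\le k^2J^2$. Some strings known to be linearly stable turn out to be nonlinearly unstable.
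\end{abstract}

\section{Introduction}

Classical strings with large charges have supplied many of the quantitative tests of integrability in the AdS/CFT correspondence. The standard examples on the sphere are the folded string \cite{GKP}, its two-spin extension \cite{FT}, the circular strings \cite{FT0} and the pulsating string \cite{Minahan}. All of them are finite-gap solutions \cite{KMMZ,Vicedo}. Integrability persists on $AdS_3\times S^3\times T^4$ supported by both NS-NS and R-R flux \cite{CZ,HT,BDO}, where pulsating strings have recently been used again in the study of the strong coupling spectrum \cite{ACNZ}.

A uniform description of such solutions is provided by the Neumann-Rosochatius (NR) system \cite{AFRT,ART,KRT}. Its flux deformation and elliptic solutions were obtained in \cite{HN1,HN2} for spinning strings and in \cite{HNR} for pulsating strings. The other members of the $SL(2,\mathbb Z)$ multiplet of $(m,n)$ strings \cite{Schwarz} were used as probes of this background in \cite{BKKP}. Chakraborty and Panigrahi \cite{CP} then reduced rotating and pulsating $(m,n)$ strings to a deformed NR system and studied the profiles and energies of the solutions.

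The reduction does not say which solutions survive a perturbation that breaks the ansatz. This question has mostly been studied at the linear level. Fluctuations are known for circular strings without flux \cite{FT0,ART,Tseytlin} and with flux \cite{NR}, and for special pulsating and folded strings \cite{KL,BDMTT,BPS}. The closest earlier work is that of Katsinis, Mitsoulas and Pastras \cite{KMP}. They found the linearly unstable elliptic strings on $R_t\times S^2$ without flux and realised the instabilities by dressed solutions. The absence of a growing mode, however, does not imply stability in a Hamiltonian system. We are not aware of a nonlinear classification of NR strings, even for the fundamental string in pure R-R flux.

In this article we give such a classification. The charges $(m,n)$ and the fluxes enter through one number $Q$, and we treat all $|Q|<1$. We call a non-real value of the spectral parameter at which the monodromy equals $\pm1$ a \emph{resonance}; such points are also known as complex double points. Our main result is the following.
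\begin{quote}
\emph{A closed NR string in $R_t\times S^3$ is nonlinearly orbitally stable if and only if it has no resonance.}
\end{quote}
Stability holds for all time and for all smooth perturbations that are small in the energy norm. Instability is produced by smooth closed strings in $R_t\times S^3$ which satisfy the Virasoro constraints and have the same energy as the original string. It occurs even when the resonance is neutral, that is, when it has no exponential growth associated with it.

Several of our tools are borrowed. Polynomial Killing fields and the closing conditions come from the theory of harmonic tori \cite{Hitchin,BFPP}, and the dressing transformation from \cite{ZM}. The link between complex double points and homoclinic orbits is due to \cite{EFM}. The period preserving opening of a real double point was developed in \cite{GS,CI}. For the focusing nonlinear Schr\"odinger equation, orbital stability of elliptic waves was proved with Lyapunov functionals in \cite{DU}, and a stability property of compact isospectral sets appears in \cite{KT}. The main steps specific to this paper are in sections \ref{sec:stable} and \ref{sec:neutral}. In the first, the essential singularities of the monodromy give compactness in the energy norm. In the second, we show that a neutral resonance of an NR string can always be made to grow by an arbitrarily small deformation.

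Section 2 sets up the model and the finite-gap facts that we need. Section 3 proves the criterion. We make it explicit for rotating strings in section 4, and for pulsating and constant radii strings in section 5. Section 6 contains our conclusions.

\section{NR model for $(m,n)$ string in $AdS_3\times S^3$ with mixed flux}

We take the metric
\begin{equation}
ds^2=L^2\left[-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\phi^2
+\sum_{a=1}^2\left(dr_a^2+r_a^2d\phi_a^2\right)+dY^2\right],
\end{equation}
where $r_1^2+r_2^2=1$ and $Y$ parametrises $T^4$. The dilaton $\Phi$ and the axion $\chi$ are constant. The NS-NS flux $H$ and the gauge invariant R-R flux $F+\chi H$ equal $q$ and $e^{-\Phi}\sqrt{1-q^2}$ times $2L^2(\epsilon_{AdS_3}+\epsilon_{S^3})$, respectively. An $(m,n)$ string has tension $\tau_{(m,n)}=T_F[(m-n\chi)^2+n^2e^{-2\Phi}]^{1/2}$ and couples to $T_F(mH+nF)$. The ratio of its Wess-Zumino coupling to its tension is therefore
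\begin{equation}
Q=\frac{(m-n\chi)\,q+ne^{-\Phi}\sqrt{1-q^2}}{\sqrt{(m-n\chi)^2+n^2e^{-2\Phi}}}\ .
\end{equation}
For $\chi=\Phi=0$ this is the parameter of \cite{CP}. The Cauchy-Schwarz inequality gives $|Q|\le1$, and $|Q|=1$ is the WZW model. From now on we use only that $|Q|<1$.

\subsection{Lagrangian and Lax formulation}

In conformal gauge, with $\sigma\sim\sigma+2\pi$, the sphere part of the Lagrangian is $\tau_{(m,n)}L^2$ times
\begin{equation}
\mathcal L=\frac12\sum_{a}\left[\dot r_a^2-r_a'^2+r_a^2(\dot\phi_a^2-\phi_a'^2)\right]
+Qr_2^2(\dot\phi_1\phi_2'-\dot\phi_2\phi_1') .
\end{equation}
For a string at $\rho=0$ with $t=\kappa\tau$ and $\kappa>0$, the charges in units of $2\pi\tau_{(m,n)}L^2$ are
\begin{equation}
\cE=\kappa,\qquad \cJ_1=\langle r_1^2\dot\phi_1+Qr_2^2\phi_2'\rangle,\qquad
\cJ_2=\langle r_2^2\dot\phi_2-Qr_2^2\phi_1'\rangle,
\label{charges}
\end{equation}
where the brackets denote the average over $\sigma$.

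Let $e_1,e_2,e_3$ be an orthonormal basis of $su(2)$ with $e_a^2=-1$ and $e_1e_2=e_3$. We extend the scalar product bilinearly, so that $X^2=-X\cdot X$ for every traceless matrix $X$. Put
\begin{equation}
g=r_1e^{\phi_1e_1}+r_2\,e_2\,e^{\phi_2e_1}\in SU(2),\qquad
j_\pm=g^{-1}\partial_\pm g,\qquad \partial_\pm=\partial_\tau\pm\partial_\sigma .
\end{equation}
The field equation is $(1+Q)\partial_-j_++(1-Q)\partial_+j_-=0$. Together with the flatness of $j$ it reads
\begin{equation}
\partial_-j_+=\tfrac12(1-Q)[j_+,j_-],\qquad \partial_+j_-=-\tfrac12(1+Q)[j_+,j_-].
\label{eom}
\end{equation}
In particular $\partial_\mp|j_\pm|=0$, so the $L^2$ norms $\|j_\pm\|_2$ on the circle are conserved. In $R_t\times S^3$ the Virasoro constraints are $|j_\pm|=\kappa$.

Equations (\ref{eom}) express the flatness of
\begin{equation}
A_\pm=a_\pm(\lambda)\,j_\pm,\qquad a_\pm(\lambda)=\tfrac12(1\pm Q)(1+\lambda^{\pm1}).
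\end{equation}
Let $T(\tau,\sigma;\lambda)$ solve $(\partial_\pm+A_\pm)T=0$ with $T(0,0;\lambda)=1$. It lies in $SU(2)$ for real $\lambda$. At the two points
\begin{equation}
\lambda_R=-1,\qquad \lambda_L=\frac{1-Q}{1+Q}
\end{equation}
we have $a_\pm=0$ and $a_\pm=1$, so that $T=1$ and $T=g^{-1}g(0,0)$, respectively. The monodromy $M=T(\tau,\sigma+2\pi)T(\tau,\sigma)^{-1}$ of a closed string obeys $\partial_\pm M=[M,A_\pm]$. Hence $\Delta(\lambda)=\frac12\operatorname{tr}M$ is conserved, and the condition $M=\pm1$ does not depend on the base point. Only the Hermitian part of $A_\sigma=\frac12(A_+-A_-)$ changes the length of a vector, and therefore
\begin{equation}
\log\|M(\lambda)\|\le\tfrac14(1+Q)|\im\lambda|\,\|j_+\|_1
+\tfrac14(1-Q)|\im\lambda^{-1}|\,\|j_-\|_1 .
\label{growth}
\end{equation}

We compare Cauchy data $z=(g,j_+,j_-)$ on the circle by the energy distance
\begin{equation}
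\operatorname{dist}(z,\tilde z)=\max_\sigma|g-\tilde g|
+\|j_+-\tilde\jmath_+\|_2+\|j_--\tilde\jmath_-\|_2 .
\end{equation}
A set of data is \emph{stable} if for each $\epsilon>0$ there is $\delta>0$ such that every smooth closed solution of (\ref{eom}) which starts within $\delta$ of the set remains within $\epsilon$ of it at all later times. A string is \emph{orbitally stable} if its orbit under $SO(4)$ and worldsheet translations is stable. We do not impose $|j_\pm|=\kappa$ on the perturbed solution, so it may be the sphere part of any string in $AdS_3\times S^3\times T^4$.

\subsection{Integrals of motion}\label{sec:integrals}

The rotating and pulsating ans\"atze of \cite{CP} are
\begin{align}
&r_a=r_a(\xi),\qquad \phi_a=\omega_a\tau+f_a(\xi),\qquad
\xi=\alpha\sigma+\beta\tau,\quad \alpha\neq0,\quad\alpha^2\ne\beta^2,\label{rot}\\
&r_a=r_a(\tau),\qquad \phi_a=k_a\sigma+f_a(\tau),\qquad k_a\in\mathbb Z .\label{puls}
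\end{align}
Both have the form
\begin{equation}
Dg=B_Lg+gB_R,\qquad D=c_+\partial_++c_-\partial_-,\qquad c_\pm\neq0,
\label{NR}
\end{equation}
with constant $B_L,B_R\in su(2)$. For (\ref{rot}) we have $D=\partial_\tau-(\beta/\alpha)\partial_\sigma$, $B_L=\frac12(\omega_1-\omega_2)e_1$ and $B_R=\frac12(\omega_1+\omega_2)e_1$. For (\ref{puls}) we have $D=\partial_\sigma$, with $k_a$ in place of $\omega_a$. By an \emph{NR string} we mean a smooth closed solution with $|j_\pm|=\kappa$ that satisfies (\ref{NR}).

Equation (\ref{NR}) gives $DA_\pm=[A_\pm,B_R]$. With flatness this shows that the quadratic polynomial
\begin{equation}
K(\lambda)=\lambda\,(c_+A_++c_-A_--B_R)
\label{KNR}
\end{equation}
satisfies
\begin{equation}
\partial_\pm K=[K,A_\pm].
\label{Lax}
\end{equation}
The coefficients of $K\cdot K$ are thus integrals of the NR system. Along the flow of $D$, with parameter $u$, the linear problem $(\partial_\pm+A_\pm)\psi=0$ is solved by
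\begin{equation}
\psi(u)=e^{-uB_R}\exp\left(-uK|_{u=0}/\lambda\right)\psi(0).
\label{alongD}
\end{equation}

We shall need a wider class of solutions. A \emph{finite-gap string of degree $d$} is a smooth closed solution with $|j_\pm|=\kappa$ for which (\ref{Lax}) has a $\sigma$-periodic solution $K=K_0+\dots+K_d\lambda^d$. We require the coefficients to lie in $su(2)$, with $K_d\ne0$, and $K(\lambda)\ne0$ for all complex $\lambda$. The last condition can be arranged by dividing by a real polynomial, since the zeros of $K$ do not move. Thus NR strings have $d\le2$.

The polynomial $R=K\cdot K$ is independent of $\tau$ and $\sigma$ and is positive on the real axis. The extreme powers of $\lambda$ in (\ref{Lax}) give
\begin{equation}
j_+=\kappa_+K_d/|K_d|,\qquad j_-=\kappa_-K_0/|K_0|,\qquad \kappa_\pm\in\{\kappa,-\kappa\}.
\label{jK}
\end{equation}
Conversely, (\ref{Lax}) and (\ref{jK}) define two flows on polynomials. The coefficients of $\lambda^d$ and $\lambda^0$ reproduce (\ref{eom}), so the flows commute. Every initial $K$ therefore generates a solution, which need not be closed.

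Since $M$ commutes with $K$, we can write
\begin{equation}
M=\Delta+SK,\qquad 1-\Delta^2=S^2R,
\label{MS}
\end{equation}
with $S$ holomorphic on $\mathbb C\setminus\{0\}$. The resonances are the non-real zeros of $S$. They come in conjugate pairs, and we take them in the upper half plane.

Let $\cT$ be the set of closed data $z$ whose monodromy is $\Delta+SK^z$, where $K^z(\sigma)$ is an $su(2)$-valued polynomial of degree $d$ obeying (\ref{jK}). Here $\Delta$, $S$ and $\kappa_\pm$ are those of the given string, so $K^z\cdot K^z=R$. Such data are determined by $g(0)$ and $K^z(0)$ through an ordinary differential equation. Hence $\cT$ is compact. It contains the orbit of the string.

For $d\le1$, $R$ fixes all scalar products of the coefficients of $K$. It thus fixes $K$ up to a rotation, and $\cT$ is the orbit. For $d=2$, write $R=R_0+\dots+R_4\lambda^4$. The remaining invariants of $K$ under rotations are $x=K_0\cdot K_2$ and $h=K_0\cdot(K_1\times K_2)$. The Gram determinant is
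\begin{equation}
h^2=\mathcal F(x)=(R_2-2x)(R_0R_4-x^2)+\tfrac12R_1R_3\,x-\tfrac14(R_0R_3^2+R_4R_1^2),
\end{equation}
which is the resolvent cubic of $R$. From (\ref{Lax}),
\begin{equation}
\partial_\pm x=\pm\gamma_\pm h,\quad \partial_\pm h=\pm\tfrac12\gamma_\pm\mathcal F'(x),\qquad
\gamma_+=\frac{(1+Q)\kappa_+}{|K_2|},\quad\gamma_-=\frac{(1-Q)\kappa_-}{|K_0|}.
\label{xflow}
\end{equation}
The Gram matrix is affine in $x$, so it is positive semidefinite on one interval, bounded by two zeros of $\mathcal F$. There are two possibilities.

If the zeros of $R$ are simple, so are those of $\mathcal F$. Then $(x,h)$ runs periodically through a closed curve containing all its allowed values. We call such a string \emph{elliptic}.

Otherwise $R=\varrho^2$ for a real quadratic $\varrho$. One end of the interval is then a double zero of $\mathcal F$, at which $K$ is $\varrho$ times a unit vector. This end is a solution of degree zero, and our string runs along the loop homoclinic to it. As the motion is not periodic, closedness forces $x$ to be independent of $\sigma$, so $D\propto\partial_\sigma$. We call this string a \emph{separatrix}.

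In all cases \emph{$\cT$ is the closure of the orbit of the NR string}. Orbital stability is therefore the same as stability of $\cT$.

\subsection{Quasi-momentum and elliptic solutions}\label{sec:quasi}

The facts in this subsection are standard in finite-gap theory \cite{Vicedo,Hitchin}. We derive them in the form that we use. Consider the curve $\Gamma:\ y^2=R(\lambda)$. Let $\infty_+$ be the point where $y\simeq|K_d|\lambda^d$, and let $0_+$ be the point $(0,|K_0|)$.

Let $\psi$ solve the linear problem with $K\psi=iy\psi$. For later use we allow $j_+=f(\sigma)K_d/|K_d|$, with $f$ and $j_-$ merely integrable. Near $\infty_+$ we have $K_d\psi/|K_d|=i\psi+O(\lambda^{-1})|\psi|$, and hence
\begin{equation}
\partial_\sigma\psi=-\tfrac i2a_+f\,\psi+O\big(|j_+|+|j_-|\big)|\psi| .
\end{equation}
By Gronwall's inequality, $|\exp(\frac i2a_+\int_0^\sigma f)\,\psi(\sigma)|/|\psi(0)|$ is bounded above and below, uniformly in $\lambda$. If $e^{-ip}$ is the eigenvalue of $M$ on $\psi$, it follows that
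\begin{equation}
p=\tfrac12a_+\int_0^{2\pi}f\,d\sigma+(\text{a function holomorphic at }\infty_+).
\label{asym}
\end{equation}
The same argument applies at $0_+$, and for smooth solutions it applies in any worldsheet direction.

Now let $d\geq1$ and let $R$ have simple zeros. Let $p_\pm$ be the Abelian integrals on $\Gamma$ which are odd in $y$ and have real periods, and whose only poles are
\begin{equation}
p_+=\kappa_+a_++O(1)\ \text{ at }\infty_+,\qquad p_-=\kappa_-a_-+O(1)\ \text{ at }0_+,
\end{equation}
together with their images on the other sheet. By uniqueness they are real for real $\lambda$. Put
\begin{equation}
p=\pi(p_+-p_-),\qquad \Omega=\tfrac12(p_++p_-),\qquad \Theta=\tau\Omega+\frac{\sigma p}{2\pi},
\end{equation}
and let $\Pi=\frac12(1-iK/y)$ be the eigenprojector at $\tau=\sigma=0$. By the estimate above, $T\,\Pi\,e^{i\Theta}$ is bounded near $\lambda=0$ and $\lambda=\infty$ for fixed $(\tau,\sigma)$. This has two consequences.

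First, $y(\lambda+i)^{-d}\,T\,\Pi\,e^{i\Theta}$ is locally holomorphic over the closed upper half plane, and its norm is single valued. On the real axis this norm does not depend on $\tau$ or $\sigma$. The maximum principle gives
\begin{equation}
\|T(\tau,\sigma;\lambda)\,\Pi\|\le C(\lambda)\,e^{\im\Theta}\qquad\text{for all }\tau,\sigma,
\label{bloch}
\end{equation}
whenever $\im\lambda>0$ and $R(\lambda)\neq0$.

Second, suppose that for some $(\tau,\sigma)$ the periods of $d\Theta$ lie in $2\pi\mathbb Z$. The sum of $T\,\Pi\,e^{i\Theta}$ over the two sheets is then a bounded holomorphic function of $\lambda$, so
\begin{equation}
T=U\left(\cos\Theta-\frac{\sin\Theta}{y}K(0,0)\right)
\label{TU}
\end{equation}
with $U\in SU(2)$ independent of $\lambda$. Thus $K(\tau,\sigma)=UK(0,0)U^{-1}$. Conversely, suppose $K$ returns up to such a rotation. The eigenvalue of $U^{-1}T$ on $\Pi$ has no zeros and has the singularities of $e^{-i\Theta}$. Its logarithmic differential is then $-i\,d\Theta$, so the periods of $d\Theta$ lie in $2\pi\mathbb Z$. First order perturbation theory for this eigenvalue gives
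\begin{equation}
\frac{d\Theta}{d\lambda}=\frac1y\int_{(0,0)}^{(\tau,\sigma)}K\cdot\partial_\lambda A .
\label{dTheta}
\end{equation}

Apply this to $(\tau,\sigma)=(0,2\pi)$ and evaluate (\ref{TU}) at $\lambda_R$ and $\lambda_L$. The solution generated by $K$ is closed exactly when
\begin{equation}
p\in\pi\mathbb Z\ \text{ at the branch points and at }\lambda_R,\qquad
p(\lambda_L)-p(\lambda_R)\in2\pi\mathbb Z .
\label{closing}
\end{equation}
After a possible shift of $p$ by $\pi$ we then have $\Delta=\cos p$ and $S=-\sin p/y$.

For an elliptic string we apply (\ref{dTheta}) to one period of $x$ along each null direction. If $\bar x$ is the mean value of $x$, this gives
\begin{equation}
dp=\frac{\pi N\,d\lambda}{2\lambda^2y},\qquad d\Omega=\frac{\tilde N\,d\lambda}{4\lambda^2y},\qquad
N=\gamma_+\lambda^2v_++\gamma_-v_-,\quad \tilde N=\gamma_+\lambda^2v_+-\gamma_-v_-,
\label{dp}
\end{equation}
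where
\begin{equation}
v_+=R_4\lambda^2+\tfrac12R_3\lambda+\bar x,\qquad v_-=\bar x\lambda^2+\tfrac12R_1\lambda+R_0 .
\end{equation}
The polynomial $N$ has degree four and $N(0)\neq0$. A common quadratic factor of $N$ and $\tilde N$ would make $v_+$ and $v_-$ proportional, which requires $\bar x^2=R_0R_4$. This is impossible, because $x^2\le R_0R_4$ and $x$ is not constant. Hence
\begin{equation}
\deg\gcd(N,\tilde N)\le1 .
\label{gcd}
\end{equation}

\section{Stability criterion for $(m,n)$ string in $AdS_3\times S^3$ with mixed flux}

\subsection{Strings without resonances}\label{sec:stable}

Consider a finite-gap string of any degree for which $S$ has only real zeros. Let $z_n(\tau)$ be smooth closed solutions with $\operatorname{dist}(z_n(0),\cT)\to0$, and let $\tau_n$ be arbitrary times. To prove stability it suffices to show that a subsequence of $z_n(\tau_n)$ converges to a point of $\cT$.

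The conserved norms $\|j_{n\pm}\|_2^2$ tend to $2\pi\kappa^2$. Along a subsequence, the currents at time $\tau_n$ therefore converge weakly in $L^2$ to limits $j^*_\pm$ with $\|j_\pm^*\|_2^2\le2\pi\kappa^2$. For fixed $\lambda$ the transport matrices along $\sigma$ are bounded and equicontinuous. One can pass to the limit in their integral equation, so they converge uniformly to the transport matrix of $j_\pm^*$. Taking $\lambda=\lambda_L$ and a further subsequence, $g_n$ converges uniformly to a closed curve $g^*$. Since the trace of the monodromy is conserved, the monodromy $M^*$ of the limit has half trace $\Delta$.

We first show that the convergence is strong. By (\ref{asym}), $\Delta=\cos p$ grows like $\exp[\frac\pi2(1+Q)\kappa|\lambda|]$ along the imaginary axis. The bound (\ref{growth}) for $M^*$ then forces $\|j_+^*\|_1\ge2\pi\kappa$. The behaviour at $\lambda=0$ gives the same for $j_-^*$. Thus
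\begin{equation}
2\pi\kappa\le\|j_\pm^*\|_1\le\sqrt{2\pi}\,\|j^*_\pm\|_2\le2\pi\kappa .
\end{equation}
It follows that $|j_\pm^*|=\kappa$ almost everywhere. The $L^2$ norms converge as well, so the currents converge strongly.

It remains to show that the limit lies in $\cT$. Define $K^*=(M^*-\Delta)/S$. From $\det M^*=1$ and (\ref{MS}) we get $K^*\cdot K^*=R$. For real $\lambda$ the matrix $K^*$ lies in $su(2)$, so its norm is $\sqrt R$. It therefore has no pole at a real zero of $S$. As $S$ has no other zeros, $K^*$ is holomorphic on $\mathbb C\setminus\{0\}$.

Choose arbitrarily large circles $|\lambda|=\text{const}$ which cross the real axis where $p$ is at distance at least $\pi/8$ from $\pi\mathbb Z$. On these circles (\ref{asym}) gives
\begin{equation}
|Sy|=|\sin p|\ge\text{const}\cdot\exp\left[\tfrac\pi2(1+Q)\kappa|\im\lambda|\right].
\end{equation}
With (\ref{growth}) this yields $K^*=O(\lambda^d)$ on them. In the same way $K^*=O(1)$ on a sequence of circles shrinking to zero. By Cauchy's estimates $K^*$ is a polynomial, and its degree is $d$ since $K^*\cdot K^*=R$.

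This polynomial inherits the equation $\partial_\sigma K^*=[K^*,A^*_\sigma]$ from $M^*$. The coefficient of $\lambda^{d+1}$ gives $j_+^*=fK_d^*/|K_d^*|$, where $|f|=\kappa$. The eigenvalue of $M^*$ on the eigenline $K^*=iy$ is $\Delta+iSy$, exactly as for the original string. So (\ref{asym}) gives $\int f\,d\sigma=2\pi\kappa_+$, and $f=\kappa_+$ almost everywhere. The same reasoning applies to $j^*_-$. Hence (\ref{jK}) holds and the limit lies in $\cT$.

We have proved that \emph{$\cT$ is stable for every finite-gap string without resonances}. For NR strings this is the first half of the criterion.

\subsection{Perturbations along $AdS_3$ and $T^4$}

In conformal gauge the other fields couple to the sphere only through the Virasoro constraints. The torus fields are free, so $\|\partial_\pm Y\|_2$ are conserved. For $AdS_3$, put
\begin{equation}
V_\pm=(\partial_\pm\rho,\ \sinh\rho\,\partial_\pm\phi),\qquad
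U_\pm=\left(|j_\pm|^2+|\partial_\pm Y|^2\right)^{1/2},\qquad
t_\pm=\cosh\rho\,\partial_\pm t\ge0 .
\end{equation}
The constraints read $t_\pm^2=|V_\pm|^2+U_\pm^2$. They imply $t_\pm\cosh\rho-|V_\pm|\sinh\rho\ge U_\pm$. The energy $\cE=\langle\cosh^2\!\rho\,\dot t-Q\sinh^2\!\rho\,\phi'\rangle$ therefore obeys
\begin{equation}
\cE-\tfrac12\langle U_++U_-\rangle\ge\tfrac12(1-|Q|)\sum_\pm
\big\langle(\cosh\rho-1)\,t_\pm+(t_\pm-U_\pm)\big\rangle .
\end{equation}
The left side is conserved and vanishes for a string in $R_t\times S^3$. Suppose it is small and $\langle U_\pm\rangle$ is close to $\kappa$. The first term on the right then makes $\min_\sigma\rho$ small. The second makes $\langle|\rho'|\rangle$ small, because $\langle|V_\pm|\rangle^2\le\langle t_\pm-U_\pm\rangle\langle t_\pm+U_\pm\rangle$. So $\rho$ stays uniformly small for as long as the solution is defined. The question of stability is thus decided on the sphere.

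\subsection{Dressed solutions and instability}\label{sec:dress}

Let $\mu$ be a resonance of a finite-gap string and let $\psi\neq0$ solve the linear problem at $\lambda=\mu$. Since $M(\mu)=\pm1$, the orthogonal projector $\Pi_\psi$ onto $\psi$ is periodic in $\sigma$. Following \cite{ZM}, put
\begin{equation}
G(\lambda)=1-\Pi_\psi+\zeta(\lambda)\Pi_\psi,\qquad
\zeta(\lambda)=\frac{(\lambda-\mu)(1+\bar\mu)}{(\lambda-\bar\mu)(1+\mu)} .
\end{equation}
This matrix is unitary for real $\lambda$, and $G(-1)=1$. The residue of $\tilde A=GAG^{-1}-dG\,G^{-1}$ at $\mu$ is proportional to $[(1-\Pi_\psi)A(\mu)+d\Pi_\psi]\Pi_\psi$, which vanishes by the linear problem. By reality there is no pole at $\bar\mu$ either. Since $\tilde A$ vanishes at $\lambda=-1$, we get $\tilde A_\pm=a_\pm\tilde\jmath_\pm$ with
\begin{equation}
\tilde\jmath_+=G(\infty)j_+G(\infty)^{-1},\qquad \tilde\jmath_-=G(0)j_-G(0)^{-1},\qquad
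\tilde g=\zeta(\lambda_L)^{1/2}\,g\,G(\lambda_L)^{-1}.
\label{dressed}
\end{equation}
This is a smooth closed string with $|\tilde\jmath_\pm|=\kappa$. Its monodromy is $\Delta+S\,GKG^{-1}$. The residue of $GKG^{-1}$ at $\mu$ is a non-zero multiple of $(1-\Pi_\psi)K(\mu)\Pi_\psi$, and the residue at $\bar\mu$ is minus its adjoint. So \emph{the dressed data lie in $\cT$ exactly when $\psi$ is an eigenvector of $K(\mu)$}.

We call $\mu$ \emph{expanding} if the following holds for all $\psi(0,0)$ outside at most two complex lines. As $\tau\to-\infty$, $\Pi_\psi-\Pi_{\psi_1}\to0$ uniformly in $\sigma$, where $\psi_1$ is a solution that is an eigenvector of $K(\mu)$. By (\ref{dressed}), the dressed string then approaches $\cT$ in the far past. This leads to a test.
\begin{quote}
\emph{Let $\mu$ be a resonance which is not a multiple zero of $R$. Suppose there are finite-gap strings with expanding resonances $\mu_n\to\mu$, whose sets $\cT_n$ satisfy $\sup_{z\in\cT_n}\operatorname{dist}(z,\cT)\to0$. Then $\cT$ is unstable.}
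\end{quote}
To prove it, pass to a subsequence whose data at $\tau=0$ converge to some $z\in\cT$. The hypothesis on $\mu$ ensures $K^z(\mu)\ne0$. Choose a vector $\psi(0,0)$ which is not an eigenvector of $K^z(\mu)$ and avoids the countably many exceptional lines. Dress the $n$-th string with it at $\mu_n$. At $\tau=0$ the dressed data converge to the dressing of $z$, which is at positive distance from the compact set $\cT$. At sufficiently early times the $n$-th dressed string is as close as we like to $\cT_n$. We thus have solutions which start arbitrarily near $\cT$ and later reach a fixed distance from it.

The test applies in particular when $\mu$ itself is expanding. Suppose that $R$ has simple zeros, $R(\mu)\ne0$ and
\begin{equation}
\im\Omega(\mu)\neq0 .
\label{hyp}
\end{equation}
Since $p(\mu)\in\pi\mathbb Z$, the bound (\ref{bloch}) shows that one eigenvector solution decays exponentially as $\tau\to-\infty$, uniformly in $\sigma$. The other one grows, because $\det T=1$. So $\mu$ is expanding. We can now treat all NR strings with a resonance $\mu$, except for one case.

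\begin{enumerate}
\item For $d=0$ the currents are constant and commute. The eigenvector solutions are $e^{\mp i\Theta}$ times constant vectors, with $p_\pm=\kappa_\pm a_\pm$. At a resonance $\im\Omega=\im p_+\ne0$, so $\mu$ is expanding.

\item For $d=1$, $p_+$ and $p_-$ are non-zero real multiples of $y$ and $y/\lambda$. Hence $S=-\sin p/y$ does not vanish at the branch points, and $y(\mu)\neq0$. The numbers $y(\mu)$ and $y(\mu)/\mu$ cannot both be real. Since $p(\mu)$ is real, (\ref{hyp}) holds.

\item For $d=2$ and $R(\mu)=0$, the matrix $K(\mu)$ is nilpotent and non-zero. By (\ref{alongD}), $M(\mu)=\pm1$ is then impossible if $D\propto\partial_\sigma$. So $D$ has a $\tau$ component and the string is elliptic. Along $D$ we have $\psi(u)=e^{-uB_R}(1-uK/\mu)\psi(0)$. If $K\psi\neq0$, this aligns with the eigenvector solution $K\psi$, uniformly over starting points on the circle $\tau=0$. So $\mu$ is expanding.

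\item For a separatrix we have $R(\mu)\ne0$ by the previous item. The set $\cT$ contains the orbit of a string of degree zero, for which $\mu$ is also a resonance. The test applies with this string, by item 1.
\end{enumerate}

\subsection{Neutral resonances}\label{sec:neutral}

What remains is an elliptic string with no resonance at a branch point, and with a resonance $\mu$ at which $\im\Omega=0$. The first condition says that $N$ and $R$ have no common zero. The second says that
\begin{equation}
\im p_+(\mu)=\im p_-(\mu)=0 .
\label{neutral}
\end{equation}
We shall construct nearby closed strings of degree three for which (\ref{hyp}) holds. The deformation is of the type studied in \cite{GS,CI}.

Normalise $R$ to be monic. By (\ref{asym}), $S$ has infinitely many large negative zeros $b_0$, and $p'(b_0)\ne0$ at these points. Choose one, keep $\kappa_\pm$ fixed, and consider the curves
\begin{equation}
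\hat y^2=\hat R(\lambda)\left[(\lambda-b)^2+\varepsilon\right].
\label{family}
\end{equation}
Here $\hat R$ is a real monic quartic, and the six real parameters $(\hat R,b,\varepsilon)$ lie near $(R,b_0,0)$. Outside a fixed small disc around $b_0$, the function $\hat y=\hat R^{1/2}(\lambda-b)[1+\varepsilon/(\lambda-b)^2]^{1/2}$ is analytic in the parameters.

Draw cuts between complex conjugate branch points. For $\varepsilon>0$ the periods of $dp_\pm$ are real exactly when their integrals around the cuts vanish. These are two independent linear conditions, and they fix the freedom to add a linear polynomial times $d\lambda/\hat y$. At $\varepsilon=0$ they become the vanishing of the residue at $b$ and the normalisation on the elliptic curve, and they are still non-degenerate. Hence, outside the disc, $dp_\pm$ are analytic in all six parameters. At $\varepsilon=0$ they reduce to the elliptic differentials.

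Inside the disc we have
\begin{equation}
p=p_*+\sqrt{(\lambda-b)^2+\varepsilon}\times(\text{holomorphic}),\qquad
p_*=\frac1{2\pi i}\oint\frac{p\,d\lambda}{\sqrt{(\lambda-b)^2+\varepsilon}}\ ,
\label{local}
\end{equation}
and similarly for $\Omega$. The value $p_*$ at the new branch points is analytic in the parameters and equals $p(b)$ at $\varepsilon=0$. Let $E_1,E_2$ be the zeros of $\hat R$ in the upper half plane, and base $p$ at $E_1$. We impose four real equations: $p(E_2)$, $p_*$, $p(\lambda_L)$ and $p(\lambda_R)$ keep their original values. For $\varepsilon>0$ they imply the closing conditions (\ref{closing}).

Consider a solution of the linearised equations, and let $\delta p$ be the variation of $p$ at fixed $\lambda$. The periods do not vary, so $\delta p$ is an odd meromorphic function on $\Gamma$. It has at most simple poles at the branch points and over $b_0$. It is regular over $0$ and $\infty$, and it vanishes over $\lambda_L$ and $\lambda_R$. Therefore
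\begin{equation}
\delta p=\frac{(\lambda-\lambda_L)(\lambda-\lambda_R)\,c(\lambda)}{(\lambda-b_0)\,y},
\label{deltap}
\end{equation}
where $c$ is a real polynomial of degree at most one.

The function $\delta p$ determines the variation of the parameters. Its residue at $b_0$ is $\frac12p'(b_0)\delta\varepsilon$. Its singular part at $E_a$ is that of $-\delta E_a\,dp/d\lambda$, and $N(E_a)\neq0$. The equation for $p_*$ then fixes $\delta b$, because $p'(b_0)\ne0$. So the four linearised equations in six unknowns have a kernel of dimension at most two, and they are independent. By the implicit function theorem the solutions form an analytic surface, and every $c$ in (\ref{deltap}) occurs as a tangent vector. The choice $c=\lambda-b_0$ is tangent to the curve $\varepsilon=0$ on this surface, while $c=1$ has $\delta\varepsilon\ne0$.

We may assume $N(\mu)\ne0$. Indeed, the curve $\varepsilon=0$ consists of closed elliptic strings, and $\delta p(\mu)\ne0$ along it. A multiple root of $p=p(\mu)$ therefore splits into simple roots under an arbitrarily small displacement. It is enough to approximate the displaced strings and take a diagonal sequence.

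The resonance now moves analytically over the surface, with $p$ fixed at its position. The variation of $\im\Omega$ at the moving resonance is $\im\mathcal H(\mu)$, where
\begin{equation}
\mathcal H=\delta\Omega-\frac{d\Omega}{dp}\,\delta p .
\end{equation}
This is an odd Abelian integral with real periods, and it is real for real $\lambda$. The poles of its two terms cancel at the branch points and, by (\ref{local}), over $b_0$. Its only poles are therefore over the zeros of $N$.

To compute $\im\mathcal H(\mu)$, let $\eta$ be the differential of the third kind with imaginary periods and the following residues: $+1$ at $(\mu,y)$ and $(\bar\mu,-\bar y)$, and $-1$ at $(\mu,-y)$ and $(\bar\mu,\bar y)$. By uniqueness,
\begin{equation}
\eta=\frac{i\,Z(\lambda)\,d\lambda}{(\lambda-\mu)(\lambda-\bar\mu)\,y},
\end{equation}
where $Z\neq0$ is a real polynomial of degree at most two. Let $I$ be any odd integral of the second kind which has real periods, is real for real $\lambda$ and is regular at $\mu$. Riemann's bilinear relation shows that the sum of all residues of $I\eta$ is real. The poles of $I$ contribute an imaginary amount, so
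\begin{equation}
4\im I(\mu)=i\sum_{\text{poles of }I}\Res\,(I\eta).
\label{bilinear}
\end{equation}
Take first $I=p_+$ and $I=p_-$. By (\ref{neutral}), the coefficients of $\lambda^2$ and $\lambda^0$ in $Z$ vanish. Hence $Z$ is a non-zero multiple of $\lambda$. Next take $I=\mathcal H$ with $c=1$. We find that $\im\mathcal H(\mu)$ is a non-zero multiple of
\begin{equation}
\sum_{N(\lambda)=0}\Res\frac{W(\lambda)\,d\lambda}{b_0-\lambda},\qquad
W=\frac{\lambda(\lambda-\lambda_L)(\lambda-\lambda_R)\,\tilde N}{(\lambda-\mu)(\lambda-\bar\mu)\,R\,N}\ .
\label{key}
\end{equation}

The function $W$ does not depend on $b_0$. The sum in (\ref{key}) is the sum of the principal parts of $W$ at the zeros of $N$, evaluated at $b_0$. It is thus a rational function of $b_0$. If it vanished for infinitely many $b_0$, then $W$ would be regular at all zeros of $N$. The quartic $N$ would then divide $(\lambda-\lambda_L)(\lambda-\lambda_R)\tilde N$, in contradiction with (\ref{gcd}).

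We can therefore choose $b_0$ so that $\im\Omega$ at the resonance is a non-constant analytic function on the surface. It is non-zero at a sequence of points with $\varepsilon>0$ tending to $(R,b_0,0)$. By section \ref{sec:quasi}, these points give closed strings of degree three with the same $\kappa$ and with expanding resonances $\mu_n\to\mu$.

Finally, any limit of their polynomials $K$ has square $(\lambda-b_0)^2R$. It thus equals $(\lambda-b_0)\check K$, where $\check K$ is an $su(2)$-valued quadratic with $\check K\cdot\check K=R$. As $b_0<0$, the limit and $\check K$ give the same currents in (\ref{jK}). By section \ref{sec:integrals} the limiting data lie in $\cT$. So the sets $\cT_n$ approach $\cT$, and the test of section \ref{sec:dress} applies.

This completes the proof that \emph{for $|Q|<1$, an NR string is orbitally stable if and only if it has no resonance}. All the destabilising solutions used above satisfy $|j_\pm|=\kappa$. They are physical strings in $R_t\times S^3$ with the original energy.

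\section{Stability of rotating $(m,n)$ strings}

\subsection{Counting of resonances}

Consider the ansatz (\ref{rot}) with $\alpha^2>\beta^2$ and $d=2$. The string is elliptic and $\gamma_\pm>0$. Let $\nu$ be the number of periods of $r_1^2$ along the string. The product $K(\lambda_L)\cdot K(\lambda_R)=\lambda_L\,(g^{-1}B_Lg)\cdot B_R$ is a non-zero multiple of $r_1^2-r_2^2$. It also equals $(\lambda_L-\lambda_R)^2x$ plus a constant. So $2\pi/\nu$ is the smallest shift of $\sigma$ that restores $K$ up to a rotation.

The periods of $dp$ around the cuts vanish. Its periods are thus generated by the one along the boundary of the upper half plane. By the statement containing (\ref{TU}) and its converse, this period satisfies
\begin{equation}
\Big|\oint dp\,\Big|=2\pi\nu .
\label{period}
\end{equation}

Take $y>0$ on the real axis. By (\ref{dp}), $p$ increases near $\lambda=0$ and near $\lambda=\pm\infty$. At a real zero of $\sin p$ of multiplicity $l$, put $\varsigma=1$ if $p$ increases through it, $\varsigma=-1$ if $p$ decreases, and $\varsigma=0$ if $l$ is even. Define
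\begin{equation}
\nu_b=\tfrac12\sum(l-\varsigma).
\end{equation}
Only finitely many terms are non-zero. When all zeros are simple, $\nu_b$ is the number of backward crossings of $\pi\mathbb Z$ by $p$. It is found from the values of the elliptic integral (\ref{dp}) at the real zeros of $N$, of which there are at most four.

We apply the argument principle to $\sin p=-Sy$. The contour follows the real axis, passes just above the real zeros, and is completed by a small arc over $\lambda=0$ and by a large arc. We choose the arcs so that $\im p>0$ along them and $p\in\pi(\mathbb Z+\frac12)$ at their ends.

On an arc we write $\sin p=\frac i2e^{-ip}(1-e^{2ip})$. The last factor has positive real part and equals 2 at both ends. So the argument of $\sin p$ changes by minus the change of $p$. On the real segments the argument changes by $-\pi\sum l$, while $p$ changes by $\pi\sum\varsigma$. The total change of the argument is therefore $-\oint dp-2\pi\nu_b$.

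On the other hand, the argument of $y$ increases by $2\pi$. That of $S$ increases by $2\pi\nu_{\rm res}$, where $\nu_{\rm res}$ counts the resonances in the upper half plane with multiplicity. Since $\nu_{\rm res}$ and $\nu_b$ are non-negative, the sign in (\ref{period}) is fixed, and we obtain
\begin{equation}
\nu_{\rm res}=\nu-1-\nu_b .
\label{count}
\end{equation}
Thus \emph{a rigidly rotating elliptic string is orbitally stable if and only if $\nu_b=\nu-1$}.

\subsection{Folded string with two angular momenta}

As an application take $Q=0$ and the once-folded string of \cite{FT},
\begin{equation}
r_1=\cos\theta(\sigma),\quad r_2=\sin\theta(\sigma),\quad\phi_a=\omega_a\tau,\qquad
\theta'^2+\omega_1^2\cos^2\theta+\omega_2^2\sin^2\theta=\kappa^2,
\end{equation}
with $0\le\omega_1<\kappa<\omega_2$. Here $\cJ_1$ is carried by the motion of the centre and $\cJ_2$ is the spin about it. The angle $\theta$ oscillates once about zero, so $\nu=2$. Then (\ref{count}) gives $\nu_b\le1$.

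Put $\sigma=0$ at a fold. The symmetry $\sigma\to-\sigma$ gives $M(1/\lambda)=M(\lambda)^{-1}$ and $\lambda^2K(1/\lambda)=K(\lambda)$ at that point. Hence $p(1/\lambda)=-p(\lambda)$ modulo $2\pi$. The real zeros other than $\pm1$ thus contribute to $\nu_b$ in equal pairs. The zeros at $\lambda_R=-1$ and $\lambda_L=1$ have odd multiplicity. Since all contributions are non-negative integers and $\nu_b\le1$, only these last two zeros can contribute.

At $\lambda=\pm1$ we have $\partial_\lambda A_\sigma=\frac12g^{-1}\dot g$. Moreover $K/y=e_1$ at $\lambda=-1$, and $K/y=-g^{-1}e_1g$ at $\lambda=1$. So (\ref{dTheta}) gives
\begin{equation}
p'(-1)=\pi(\cJ_1+\cJ_2),\qquad p'(1)=\pi(\cJ_2-\cJ_1).
\end{equation}
The point $-1$ never contributes. The point $1$ contributes exactly when $p'(1)\le0$; in the case of equality its multiplicity is at least three. We conclude that \emph{the folded string is orbitally stable if and only if}
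\begin{equation}
\cJ_2\le\cJ_1 .
\label{folded}
\end{equation}
The threshold is the half filling point of the $SU(2)$ spin chain \cite{BMSZ}. In particular the folded string on $S^2$ \cite{GKP}, which has $\cJ_1=0$, is unstable as a string in $R_t\times S^3$.

For $\cJ_2>\cJ_1$ there is exactly one resonance in the upper half plane. By the symmetry it lies on the unit circle, $\mu=e^{i\vartheta}$. The computation that leads to (\ref{P}) below, with $\tau$ and $\sigma$ exchanged, gives
\begin{equation}
4R(\mu)/\mu^2=(\omega_1-\omega_2\cos\vartheta)^2+(\omega_2^2-\kappa^2)\sin^2\vartheta>0 .
\end{equation}
By (\ref{alongD}), all solutions of the linear problem at $\mu$ are bounded in time. The resonance is neutral, and the instability is the one found in section \ref{sec:neutral}.

\section{Stability of pulsating $(m,n)$ strings}

\subsection{Criterion in terms of conserved charges}

We now take the ansatz (\ref{puls}), which also contains all constant radii solutions. Put
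\begin{equation}
s=a_+-a_-=Q+\frac{1+Q}2\lambda-\frac{1-Q}{2\lambda},\qquad
w=a_++a_--1=\frac{1+Q}2\lambda+\frac{1-Q}{2\lambda}.
\end{equation}
These obey $w^2=s^2-2Qs+1$. Since $|Q|<1$, $\lambda$ is real exactly when $s$ is real. Write $j_\tau=g^{-1}\dot g$ and $j_\sigma=g^{-1}g'=g^{-1}B_Lg+B_R$. Then (\ref{KNR}) and (\ref{alongD}) give
\begin{equation}
M=(-1)^{k_1+k_2}e^{-\pi X},\qquad X=s\,j_\tau+w\,j_\sigma+g^{-1}B_Lg-B_R .
\end{equation}
The Virasoro constraints are $j_\tau\cdot j_\sigma=0$ and $|j_\tau|^2+|j_\sigma|^2=\cE^2$. With them, $P=X\cdot X$ becomes
\begin{equation}
\begin{split}
P={}&\cE^2s^2+2s\left[j_\tau\cdot(g^{-1}B_Lg-B_R)-Q|j_\sigma|^2\right]\\
&+2w\left(|B_L|^2-|B_R|^2\right)+2\left(|B_L|^2+|B_R|^2\right).
\end{split}
\end{equation}
The square bracket equals $-k_2r_1^2\dot\phi_1-k_1r_2^2\dot\phi_2-Q(k_1^2r_1^2+k_2^2r_2^2)$. Using (\ref{charges}) we find
\begin{equation}
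P(\lambda)=\cE^2s^2-2\left(k_1\cJ_2+k_2\cJ_1+Qk_1^2\right)s-2k_1k_2\,w+k_1^2+k_2^2 .
\label{P}
\end{equation}

We have $M=\pm1$ exactly when $X=0$, or when $P=\ell^2$ for an integer $\ell\ge1$. If $X$ vanishes at a non-real point, then $\lambda X$ is a fixed vector times a real quadratic without real zeros. Its extreme coefficients give $j_-=-j_+$, so the string is a static great circle. Such a circle, wound $k$ times, has $M=\pm\exp(-\pi kw\,e)$ for a unit vector $e$. It has a resonance at $w=0$ and is unstable.

For all other strings only the quartic equations $P=\ell^2$ matter. On each real half line $P\to+\infty$ at both ends. Also $P(\lambda_R)=(k_1+k_2)^2$ and $P(\lambda_L)=(k_1-k_2)^2$. So all four roots are real when $\ell\ge|k_1|+|k_2|$. Hence \emph{a pulsating or constant radii string other than a static great circle is orbitally stable if and only if}
\begin{equation}
P(\lambda)=\ell^2\quad\text{has only real roots for each integer }\ell\text{ with }1\le\ell<|k_1|+|k_2| .
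\label{pulscrit}
\end{equation}
For example, it is sufficient that $P$ takes a value at most 1 on each half line.

\subsection{Single winding and equal windings}

Let $k_1=k\ge1$ and $k_2=0$. The Virasoro constraint sets $\cJ_1=0$. Let $\cJ=\cJ_2+Qk$ be the angular momentum in the gauge where the two-form vanishes at $r_1=0$. Then
\begin{equation}
P=\cE^2s^2-2k\cJ s+k^2 .
\end{equation}
The strongest condition in (\ref{pulscrit}) is the one with $\ell=1$. Apart from the static great circle, the string is therefore orbitally stable if and only if
\begin{equation}
(k^2-1)\,\cE^2\le k^2\cJ^2 .
\label{single}
\end{equation}
In these variables the condition does not depend on the flux or on $(m,n)$. For $k=1$ it holds at all energies and angular momenta.

For $Q=\cJ=0$ this is the string pulsating on $S^2$. It was shown in \cite{BDMTT} that its fluctuation modes all lie in the stability bands of the Lam\'e operator when $\cE<k$ and $\cE^2\le2k-1$. By (\ref{single}), the strings with $k\ge2$ are nevertheless orbitally unstable at every energy. Linear and nonlinear stability thus differ on a whole interval of energies.

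Finally take $k_1=-k_2=k\ge1$, the case whose energy was studied in \cite{CP}. The Virasoro constraint gives $\cJ_1=\cJ_2$, and $P=\cE^2s^2+2k^2(1-Qs+w)$. At $Q=0$ this is a polynomial in $w$ which takes the values $0$ and $4k^2$ at $w=-1$ and $w=1$. So $P=1$ has a root with $|w|<1$, for which $\lambda$ is not real. These strings are unstable, in agreement with the known linear instability of the circular string with equal spins \cite{Tseytlin}.

\section{Conclusion}

We have shown that the nonlinear orbital stability of a closed Neumann-Rosochatius $(m,n)$ string in $R_t\times S^3$ is decided by its monodromy, for every effective flux $|Q|<1$. The string is stable exactly when the monodromy is never $\pm1$ off the real axis. The criterion takes the form (\ref{count}) for rigidly rotating strings and (\ref{pulscrit}) for pulsating and constant radii strings. It gives the sharp thresholds (\ref{folded}) and (\ref{single}), including the cases of equality. A neutral resonance produces no exponential growth by itself, but it does so once a suitable high frequency mode is excited with arbitrarily small amplitude.

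Several questions are left open. Our arguments give no estimate of the time that a neutral instability takes to develop. For rotating strings with $\alpha^2<\beta^2$ the criterion holds, but we have not reduced it to a formula like (\ref{count}). For finite-gap strings of higher degree we proved that the absence of resonances implies stability of $\cT$, whereas our treatment of neutral resonances used the genus one property (\ref{gcd}). It would also be interesting to treat strings extended in $AdS_3$. There the monodromy is not unitary on the real axis, so the argument of section \ref{sec:stable} does not apply as it stands.

\end{document}
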